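# Breakdown of single parameter scaling in one-dimensional systems with power-law correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the conductance $g$ of an Anderson chain of length $L$ whose Gaussian site energies have variance $W$ and correlations $(1+|n|)^{-\alpha}$. At any disorder strength, the growth of $\mathrm{Var}(\ln g)$ and the limit law of $\ln g$ are fixed by $\alpha$ and by the first nonzero energy derivative of the Lyapunov exponent. For $\alpha\le1$, single parameter scaling fails at all but finitely many energies, however weak the disorder. At the band center the limit law can be non-Gaussian. For weak disorder we obtain the crossover uniformly in $L$. When $\alpha<1$ it is governed by $W^2L^{1-\alpha}$, so the energy window of single parameter scaling seen in simulations is a finite-size effect. The derivations are rigorous.

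---

In a weakly disordered chain much longer than its localization length $\xi$, single parameter scaling (SPS) predicts a Gaussian $\ln g$ with [1]

$$\tau_L\equiv\frac{\mathrm{Var}(\ln g)}{-2\langle\ln g\rangle}=1 .$$

For independent site energies, Schrader, Schulz-Baldes and Sedrakyan proved this relation to lowest order in the disorder, away from anomalous energies [2]. Short-range correlations rescale $\xi$ [3] and can violate SPS near special energies [4]. A large but finite correlation radius enhances $\tau_L$ [5,6]. In all these cases the variance is linear in $L$. For long-range correlated media, fractional Brownian motion and its non-Gaussian relatives are known to describe the travel time of a pulse [7], which is a phase rather than a transmitted intensity.

Petersen and Sandler [8] studied $\tau_L$ numerically for power-law correlations. At $L=2^{17}$ they found SPS below a threshold energy $E_{sps}$, which they fitted as a function of $W/\alpha$. They also reported a change in the localization properties at $\alpha=1$.

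Here we solve this problem analytically. We show that: i) $\xi(E)$ is finite and analytic for all $\alpha$ and $W$; ii) $\mathrm{Var}(\ln g)\propto L^{2-m\alpha}$ whenever $m\alpha<1$, where $m$ is the order of the first nonzero derivative of $1/\xi(E)$, and the limit law can be identified for every value of $m\alpha$ (Theorem 1); iii) at weak disorder an explicit formula gives $\tau_L$ for all $L\gg\xi$, and with it a length-dependent $E_{sps}$ (Theorem 2).

***Model:*** We set the hopping and the lattice constant to one and consider

$$\psi_{n+1}+\psi_{n-1}+\epsilon_n\psi_n=E\psi_n,\qquad \epsilon_n=\lambda v_n,\qquad \lambda=\sqrt W .$$

The sequence $v$ is centered, Gaussian and stationary, with $\langle v_nv_0\rangle=\Gamma_n=(1+|n|)^{-\alpha}$ and $\alpha>0$. Let

$$T_n=\begin{pmatrix}E-\epsilon_n&-1\\1&0\end{pmatrix},\qquad M_L=T_L\cdots T_1,\qquad \gamma(E)=\frac1\xi=\lim_{L\to\infty}\frac{\langle\ln\|M_L\|\rangle}{L}.$$

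To define $g$, attach clean leads to the sites $1,\dots,L$ and take $E=2\cos k$ with $0<k<\pi$. Choose the solution equal to $e^{ikn}$ for $n\le1$, and put $A_n^\pm=e^{\pm ik}\psi_n-\psi_{n-1}$. Then $A^\pm_{n+1}=e^{\pm ik}(A_n^\pm-\epsilon_n\psi_n)$ and $g=|A_1^+/A^+_{L+1}|^2$. Write $\omega=e^{-2ik}$, $\kappa=1/(2\sin k)$ and $x_n=\lambda\kappa v_n$. The reflection amplitude $u_n=A_n^-/A_n^+$ satisfies $u_1=0$, $g=1-|u_{L+1}|^2$, and

$$u_{n+1}=\omega\,\frac{u_n+ix_n(1-u_n)}{1+ix_n(1-u_n)},\qquad F_L\equiv-\tfrac12\ln g=\sum_{n=1}^L\ln|1+ix_n(1-u_n)| .\tag{1}$$

Thus $\tau_L=\mathrm{Var}F_L/\langle F_L\rangle$. Since $M_L$ is real and $|A^-_{L+1}|\le|A^+_{L+1}|$, the difference $F_L-\ln\|M_L\|$ is bounded by a constant depending only on $k$.

We write $\|\cdot\|_p$ for the $L^p$ norm over disorder, $\phi^{[n]}$ for the translate of a function $\phi(v)$ by $n$ sites, and $\mathrm{He}_q$ for the monic Hermite polynomials. We also set $N=\lfloor1/\alpha\rfloor$ and $\Sigma_L=\sum_{i,j=1}^L\Gamma_{i-j}$.

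***Methods:*** Since $\Gamma_n$ is strictly convex for $n\ge0$,

$$\Gamma_n=\sum_{j\ge1}p_j\,(j-|n|)_+,\qquad p_j=\Gamma_{j-1}-2\Gamma_j+\Gamma_{j+1}>0 .\tag{2}$$

Each term is the covariance of a moving sum of white noise. Hence $v$ is a sum of independent Gaussian sequences of range $j=1,2,\dots$. The first is white, so $\epsilon_n=\eta_n+U_n$, where the $\eta_n$ are independent, have variance $\sigma^2=p_1W$, and are independent of $U$.

The dependence of constants on $\lambda$ will matter. We write $B$ for any constant bounded by $C(2+|E|/\lambda+1/\lambda)^{K}$, with $C$ and $K$ depending only on $\alpha$. It may increase from line to line.

Let $\Delta_I$ be the determinant of $E-H$ restricted to an interval $I$, where $H$ is the Hamiltonian and $\Delta_\emptyset=1$. Put

$$z_r=\Delta_{[1-r,0]}/\Delta_{[1-r,-1]},\qquad f_r=\ln|z_r| .$$

The first lemma writes $\ln\|M_L\|$ as a sum of almost local terms. Its proof follows the operator-norm approach of Refs. [9,10].

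**Lemma 1.** *For all real $E$ and some absolute constant $c>0$,*

$$\big\langle\|M_r\|^{-1}\big\rangle\le e^{-cb\lfloor r/2\rfloor},\qquad b=\min(1,\sigma^2).\tag{3}$$

*Moreover, $\|f_r-\ln\lambda\|_4\le B$ and $\|f_{r+1}-f_r\|_2\le Be^{-r/B}$. The limit $f=\lim f_r$ satisfies*

$$\big\|\ln\|M_L\|-S_L\big\|_2\le B,\qquad S_L=\sum_{n=1}^Lf^{[n]} .\tag{4}$$

*In particular $\gamma=\langle f\rangle$.*

*Proof.* Let $\mathrm{SL}(2,\mathbb R)$ act unitarily on $L^2(\mathbb R^2)$ by $\pi(M)h=h\circ M^{-1}$. Write $T_n=A(E-\epsilon_n)J$, where

$$A(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

First, one of the four matrices $A(\pm2)$, $A(\pm2)^T$ moves any given unit vector $h$ by at least $1/8$. Suppose each moves it by at most $d$. Then each changes the measure $\nu=|h|^2dx$ of any set by at most $2d$. The matrices $A(\pm2)$ map $\Omega=\{|x_1|<|x_2|\}$ to disjoint subsets of $\Omega^c$, so $\nu(\Omega^c)\ge2\nu(\Omega)-4d$. The transposes give $\nu(\Omega)\ge2\nu(\Omega^c)-4d$. Adding gives $d\ge1/8$.

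Now write $\pi(A(a))=e^{ia\Pi}$ and $G=\langle\pi(A(\eta_0))\rangle=e^{-\sigma^2\Pi^2/2}$. From $|e^{2iy}-1|^2\le(8/b)(1-e^{-\sigma^2y^2})$ we get

$$\|\pi(A(\pm2))h-h\|^2\le(8/b)\big(\|h\|^2-\|Gh\|^2\big).$$

The same holds for the transposes with $G'=\pi(J)^{-1}G\pi(J)$ in place of $G$. If $\|h\|=1$ and $\|G'Gh\|^2=1-\delta$, all four matrices therefore move $Gh$ by at most $\sqrt{8\delta/b}$. Here we used that $G$ is a contraction commuting with $\pi(A(\pm2))$. Thus $1-\delta\le512\,\delta/b$, and $\|G'G\|^2\le1-b/513$.

At fixed $U$ the $T_n$ are independent, and the average of $\pi(T_{n+1}T_n)$ has norm $\|G'G\|$. For the normalized Gaussian $h\propto e^{-|x|^2/2}$,

$$(h,\pi(M)h)=\frac2{\|M\|+\|M\|^{-1}}\ge\|M\|^{-1}.$$

This proves (3).

Next, if $I'$ is $I$ with an endpoint $n$ removed, then $\Delta_I/\Delta_{I'}$ equals $-\eta_n$ plus a variable independent of $\eta_n$. Hence

$$\mathbb P\big(|\Delta_I/\Delta_{I'}|<y\big)\le y/\sigma .\tag{5}$$

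We have $z_r=E-\epsilon_0-1/z'$, with $z'$ another such ratio (the last term is absent for $r=1$). So (5) gives $\|f_r-\ln\lambda\|_4\le B$.

Up to signs, the entries of $M_r$ are $\Delta_{[1,r]}$, $\Delta_{[2,r]}$, $\Delta_{[1,r-1]}$ and $\Delta_{[2,r-1]}$. Applying (5) to three ratios gives

$$\mathbb P\big(\|M_r\|>2R^2|\Delta_{[1,r]}|\big)\le3/(\sigma R),\qquad R\ge1 .$$

Therefore $\ln\|M_r\|-\ln|\Delta_{[1,r]}|$ has $L^2$ norm at most $B$. Together with (3), this also gives $\mathbb P(|\Delta_{[1,r]}|<e^{r/B})\le Be^{-r/B}$.

Since transfer matrices have determinant one,

$$\frac{z_{r+1}}{z_r}=1-\frac1{\Delta_{[-r,-1]}\Delta_{[1-r,0]}} .$$

So $|f_{r+1}-f_r|\le Be^{-r/B}$ outside an event of probability at most $Be^{-r/B}$. On that event we use Hölder's inequality and the $L^4$ bound. Finally, $\ln|\Delta_{[1,L]}|=\sum_{n=1}^Lf_n^{[n]}$ and $\sum_n\|f-f_n\|_2\le B$, which gives (4). ∎

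The second lemma expresses long-distance correlations through the response to a uniform shift of the potential. This idea is familiar for single-site functions of long-memory sequences [11], and it has been used for cluster counts of Gaussian fields [12].

For a square-integrable function $\phi$ of finitely many $v_n$, put

$$a_q(\phi)=\partial_s^q\langle\phi(v+s)\rangle\big|_{s=0}.$$

For a series $\phi=\sum_r\phi_r$, with $\phi_r$ a function of $v_{1-r},\dots,v_0$, put $a_q(\phi)=\sum_ra_q(\phi_r)$ and $[\phi]=\sum_rr^K\|\phi_r\|_2$. Here $K$ is a sufficiently large constant depending on $\alpha$. Lemma 1 gives $[f-\ln\lambda]\le B$.

Let $v'$ be a copy of $v$ in which the components $j>\ell$ of (2) are resampled. The cross-covariance $\Gamma'$ of $v$ and $v'$ is the sum (2) restricted to $j\le\ell$. We allow $\ell=\infty$, for which $v'=v$.

**Lemma 2.** *For $0\le j\le N+1$ and $n\ge1$, uniformly in $\ell$,*

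$$\Big|\mathrm{Cov}\big(\phi(v),\phi^{[n]}(v')\big)-\sum_{q=1}^j\frac{a_q(\phi)^2}{q!}(\Gamma'_n)^q\Big|\le C[\phi]^2\big(n^{-(j+1)\alpha}+n^{-1-\alpha}\big).\tag{6}$$

*If $\phi$ depends on $r$ consecutive sites, then $\langle\phi(v+s)\rangle$ is entire in $s$ and bounded by $\|\phi\|_2\,e^{r|s|^2/2p_1}$.*

*Proof.* Let $\phi$ and $\chi$ depend on the same $r$ consecutive sites. The covariance matrix $\mathsf C$ of these sites satisfies $\mathsf C\ge p_1$. Expand $\phi$ and $\chi$ in normalized Hermite polynomials of the whitened variables $\mathsf C^{-1/2}v$ [13]. The coefficients are symmetric tensors $\hat\phi_q$, $\hat\chi_q$, with $\sum_q|\hat\phi_q|^2=\|\phi\|_2^2$.

Put $e=\mathsf C^{-1/2}(1,\dots,1)^T$, so that $|e|^2\le r/p_1$. Shifting the Gaussian density gives

$$\langle\phi(v+s)\rangle=\sum_q\frac{s^q}{\sqrt{q!}}\,(\hat\phi_q,e^{\otimes q}).$$

This proves the last assertion and shows that $a_q(\phi)=\sqrt{q!}\,(\hat\phi_q,e^{\otimes q})$.

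Let $\mathsf A$ be the cross-covariance of the two whitened windows at distance $n$. Then $\|\mathsf A\|\le1$ and

$$\mathrm{Cov}\big(\phi(v),\chi^{[n]}(v')\big)=\sum_{q\ge1}(\hat\phi_q,\mathsf A^{\otimes q}\hat\chi_q).$$

By (2), $0\le\Gamma'_n\le\Gamma_n$ and $0\le\Gamma'_n-\Gamma'_{n+1}\le\Gamma_n-\Gamma_{n+1}$. For $n\ge2r$ it follows that

$$\|\mathsf A\|\le Crn^{-\alpha},\qquad\|\mathsf A-\Gamma'_nee^T\|\le Cr^2n^{-1-\alpha}.$$

The terms $q>j$ total at most $\|\mathsf A\|^{j+1}\|\phi\|_2\|\chi\|_2$. In the terms $q\le j$ we replace $\mathsf A$ by $\Gamma'_nee^T$. This gives the bilinear form of (6), with prefactor $Cr^K\|\phi\|_2\|\chi\|_2$. For $n<2r$ the same bound follows from the Cauchy–Schwarz inequality, after increasing $K$. Summing over all pairs $\phi_r,\phi_{r'}$ proves (6). ∎

***Localization length:*** A uniform shift $v\to v+s$ is the energy shift $E\to E-\lambda s$. By Lemmas 1 and 2, the series

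$$\gamma(E-\lambda s)-\ln\lambda=\langle f_1(v+s)-\ln\lambda\rangle+\sum_{r\ge1}\langle(f_{r+1}-f_r)(v+s)\rangle$$

extends analytically to the complex disc $|s|\le1/B$, where it is bounded by $B$. Hence $\gamma$ is real analytic, and

$$a_q(f)=(-\lambda)^q\gamma^{(q)}(E).\tag{7}$$

By (3), $\gamma>0$. Thus $\xi$ is finite and has no singularity at any energy.

The symmetry $v\to-v$ shows that $\gamma$ is even. It is not constant: by (5) and $z_r=E-\epsilon_0-1/z'$, we have $\langle f_r\rangle\to\infty$ as $|E|\to\infty$, uniformly in $r$. So

$$m(E)=\min\{q\ge1:\gamma^{(q)}(E)\ne0\}$$

is finite. It equals $1$ at all but finitely many $E\in[-2,2]$, while $m(0)\ge2$.

*For sufficiently large $W$, $m(0)=2$.* To see this, note that at $E=0$ the constants $B$ are bounded for $\lambda\ge1$. As $\lambda\to\infty$, each $f_r-\ln\lambda$ tends to $\ln|v_0|$ in probability by (5), and hence in $L^2$ by the $L^4$ bound. The series for $a_2(f)$ converges uniformly in $\lambda$. Therefore

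$$W\gamma''(0)=a_2(f)\to\langle(v_0^2-1)\ln|v_0|\rangle=1 .$$

***Scaling function:*** We can now describe the conductance at arbitrary disorder.

**Theorem 1.** *Let $\alpha>0$, $W>0$ and $|E|<2$. Then*

$$-\tfrac12\ln g=\gamma L+\sum_{q=1}^{N}\frac{(-\lambda)^q\gamma^{(q)}(E)}{q!}\sum_{n=1}^L\mathrm{He}_q(v_n)+R_L,\qquad\|R_L\|_2=O(\sqrt L).\tag{8}$$

*Moreover $\langle\ln g\rangle=-2\gamma L+O(1)$. With $m=m(E)$, the following hold as $L\to\infty$.*

*(a) If $m\alpha<1$, then*

$$\mathrm{Var}(\ln g)\sim\frac{8\,W^m\,\gamma^{(m)}(E)^2}{m!\,(1-m\alpha)(2-m\alpha)}\,L^{2-m\alpha}.\tag{9}$$

*The standardized $\ln g$ converges, up to sign, to the Hermite law of order $m$ and index $1-m\alpha/2$. This law is Gaussian only for $m=1$. For $m=2$ it is the Rosenblatt law.*

*(b) If $m\alpha=1$, then $\mathrm{Var}(\ln g)\sim(8/m!)\,W^m\gamma^{(m)}(E)^2\,L\ln L$, and the limit law is Gaussian.*

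*(c) If $m\alpha>1$, then $\mathrm{Var}(\ln g)\sim DL$ with $0<D<\infty$, and the limit law is Gaussian.*

*Proof.* Define

$$\tilde f=f-\langle f\rangle-\sum_{q=1}^N\frac{a_q(f)}{q!}\,\mathrm{He}_q(v_0).$$

Since $\langle\mathrm{He}_q(v_0+s)\rangle=s^q$, we have $a_1(\tilde f)=\dots=a_N(\tilde f)=0$. Because $(N+1)\alpha>1$, Eq. (6) with $j=N$ shows that $\mathrm{Cov}(\tilde f,\tilde f^{[n]})$ is absolutely summable. With (4) and (7), this proves (8) and the formula for the mean.

The sum $\sum_{n\le L}\mathrm{He}_q(v_n)$ has variance $q!\sum_{i,j\le L}\Gamma_{i-j}^q$, and

$$\sum_{i,j\le L}\Gamma_{i-j}^q\sim\begin{cases}\dfrac{2L^{2-q\alpha}}{(1-q\alpha)(2-q\alpha)},&q\alpha<1,\\[2mm]2L\ln L,&q\alpha=1.\end{cases}\tag{10}$$

In cases (a) and (b), the term $q=m$ of (8) therefore dominates all other fluctuating terms in $L^2$. For a stationary Gaussian sequence with $\Gamma_n\sim n^{-\alpha}$, the standardized sum $\sum_n\mathrm{He}_m(v_n)$ converges to the stated Hermite law if $m\alpha<1$ [14]. It converges to the normal law if $m\alpha=1$ [15]. This proves (a) and (b).

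In case (c) the sum over $q$ in (8) vanishes. Summability of the covariances gives $\mathrm{Var}(\ln g)/L\to D<\infty$. To prove normality, we approximate $\tilde f$ in the seminorm $\sup_LL^{-1/2}\|\sum_{n\le L}\phi^{[n]}\|_2$.

First, let $\chi$ be built from $f_r$ as $\tilde f$ was built from $f$. By (6), $\chi\to\tilde f$ in this seminorm as $r\to\infty$. Next fix $r$, and let $\chi_\ell$ be the conditional expectation of $\chi$ given the components $j\le\ell$ of (2). Then $\chi_\ell\to\chi$ in $L^2$, and

$$\langle\chi_\ell\chi_\ell^{[n]}\rangle=\langle\chi(v)\chi^{[n]}(v')\rangle .$$

By (6), these covariances have a summable bound independent of $\ell$. The covariances of $\chi-\chi_\ell$ equal $\langle\chi\chi^{[n]}\rangle-\langle\chi_\ell\chi_\ell^{[n]}\rangle$. Dominated convergence thus gives $\chi_\ell\to\chi$ in the seminorm. The sequence $\chi_\ell^{[n]}$ is stationary, finitely dependent and square integrable, so it obeys the central limit theorem [16]. Hence so does $\tilde f^{[n]}$.

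It remains to show $D>0$. Expanding the determinant at site $n$ gives

$$\Delta_{[1,L]}=\Delta_{[1,n-1]}\Delta_{[n+1,L]}\,(y_n-\eta_n),$$

where $y_n$ and the two determinants on the right are independent of $\eta_n$. By (5), $\langle\ln(1+|y_n|)\rangle$ is bounded uniformly in $n$ and $L$. So there is a fixed $s$ such that, for all $n$ and $L$,

$$\langle\ln|y_n-\eta_n-s|\rangle-\langle\ln|y_n-\eta_n|\rangle\ge1 .$$

The left side is the covariance of $\langle\ln|\Delta_{[1,L]}|\mid\eta_n\rangle$ with $e^{s\eta_n/\sigma^2-s^2/2\sigma^2}$. This conditional expectation therefore has variance at least $(e^{s^2/\sigma^2}-1)^{-1}$. Since the $\eta_n$ are independent, Bessel's inequality gives

$$\mathrm{Var}\ln|\Delta_{[1,L]}|\ge\frac L{e^{s^2/\sigma^2}-1}.$$

As $F_L-\ln|\Delta_{[1,L]}|$ is bounded in $L^2$, we conclude that $D>0$. ∎

For $\alpha\le1$, the ratio $\tau_L$ thus diverges at all but finitely many energies, for every $W>0$. At the band center and large $W$, the threshold moves to $\alpha=1/2$. Below that value the variance grows as $L^{2-2\alpha}$, and the conductance is not asymptotically log-normal.

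***Threshold energy:*** To see why SPS is nevertheless observed, we take $W\to0$. The correlation function has the representation

$$\Gamma_n=\int_0^1\rho^{|n|}\,d\mu(\rho),\qquad d\mu\propto(\ln1/\rho)^{\alpha-1}d\rho ,$$

with $\mu$ a probability measure. Let $S(2k)=\sum_n\Gamma_ne^{2ikn}$ be the spectral density. The weak-disorder coefficient of Ref. [3] is

$$\gamma_0(E)=\frac{S(2k)}{8\sin^2k}=\frac1{2(4-E^2)}\int\frac{(1-\rho^2)\,d\mu(\rho)}{(1+\rho)^2-\rho E^2}.$$

The integral is a mixture of log-convex functions of $E$, so $\gamma_0$ is even and strictly log-convex. Consequently

$$\mathcal A(E)=\gamma_0'(E)^2/\gamma_0(E)$$

increases strictly with $|E|$, from $0$ at the band center to $\infty$ at the edges.

**Theorem 2.** *For each $\alpha>0$ there is an integer $p$ with the following property. Fix $E=2\cos k$ such that $e^{2ijk}\ne1$ for $1\le j\le p$. Then, as $W\to0$ and uniformly in $L\ge1/W$,*

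$$\frac{\mathrm{Var}(\ln g)}{-2\langle\ln g\rangle}=\Big[1+\mathcal A(E)\,W^2\,\frac{\Sigma_L}{L}\Big]\Big[1+O\Big(\sqrt W+\frac1{WL}\Big)\Big].\tag{11}$$

*Proof.* We remove the oscillating terms of (1) to high order by the perturbed test function method [17]. This handles lengths up to a large power of $1/\lambda$, and Lemma 2 handles all greater lengths. The integer $p\ge4$ is chosen in Step 5. Implied constants depend on $\alpha$ and $E$.

*Step 1: a Markov representation.* Let $X_n(h)$ be the centered Gaussian family, linear in $h$, with

$$\langle X_n(h)X_{n'}(h')\rangle=\int hh'\rho^{|n-n'|}\,d\mu .$$

Then $v_n=X_n(1)$. Let $\mathcal F_n$ be generated by the $X_j$ with $j\le n$. The innovation $\zeta_n(h)=X_n(h)-X_{n-1}(\rho h)$ is uncorrelated with these variables for $j\le n-1$, and is thus independent of $\mathcal F_{n-1}$.

Let $I_q(h)$ be the Wick polynomial of degree $q$ in $X=X_0$ with symmetric kernel $h(\rho_1,\dots,\rho_q)$ [13]. In particular $I_q(1)=\mathrm{He}_q(v)$, where $v=v_0$. Let $\mathcal P$ be the space of finite sums of such polynomials with smooth complex kernels on $[0,1]^q$. All its elements have finite moments. It is closed under multiplication by $v$, because

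$$vI_q(h)=I_{q+1}\big(\mathrm{sym}\,(1\otimes h)\big)+qI_{q-1}\Big(\int h\,d\mu(\rho_q)\Big).$$

The operator $P\phi=\langle\phi^{[1]}\mid\mathcal F_0\rangle$ multiplies each kernel by $\rho_1\cdots\rho_q$. Hence $1-\omega^jP$ is invertible on $\mathcal P$ for $1\le j\le p$.

*Step 2: normal form.* Let $u'$ be the image of $u$ under the map (1), with $x=\lambda\kappa v$. For a polynomial $\Phi(u)=\sum_ju^j\varphi_j$ with $\varphi_j\in\mathcal P$, put $\mathcal L\Phi=\sum_j(u')^jP\varphi_j$. Then

$$\langle\Phi^{[n+1]}(u_{n+1})\mid\mathcal F_n\rangle=(\mathcal L\Phi)^{[n]}(u_n).$$

Expand $\mathcal L=\sum_l\lambda^l\mathcal L_l$ and $\ln(1+ix(1-u))=\sum_{l\ge1}\lambda^lt_l$. The operator $\mathcal L_0$ acts on the coefficient of $u^j$ as $\omega^jP$. Since

$$u'=\omega\Big[u+\frac{ix(1-u)^2}{1+ix(1-u)}\Big],$$

$\mathcal L_l$ contains a factor $v^l$ and raises the degree in $u$ by at most $l$. We can therefore solve

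$$Q_l+(1-\mathcal L_0)\Phi_l=t_l+\sum_{j=1}^{l-1}\mathcal L_j\Phi_{l-j}\tag{12}$$

successively for $l<p$. Here $Q_l\in\mathcal P$ is the $u$-independent term of the right side, and $\Phi_l$ has no such term and has degree at most $l$ in $u$. Both $Q_l$ and $\Phi_l$ have the parity of $l$ under $X\to-X$. The first orders are

$$Q_1=i\kappa v,\qquad\Phi_1=\kappa uX(h_0),\qquad h_0=\frac{-i}{1-\omega\rho},\qquad Q_2=\frac{\kappa^2}2\,vX\Big(\frac{1+\omega\rho}{1-\omega\rho}\Big).$$

Thus $\mathrm{Re}\,Q_1=0$, $\langle\mathrm{Re}\,Q_2\rangle=\gamma_0$ and $\langle Q_3\rangle=0$.

For real $x$ and $|u|\le1$, we have $|u'|\le1$ and $\big|\ln|1+ix(1-u)|\big|\le\ln(1+2|x|)$. The Taylor remainders of order $l$ of $(u')^j$ and of this logarithm are therefore $O(|x|^l)$ for all real $x$. With $Q=\mathrm{Re}\sum_{l<p}\lambda^lQ_l$ and $\Phi=\sum_{l<p}\lambda^l\Phi_l$, Eq. (12) gives

$$\ln|1+ix(1-u)|=Q+\mathrm{Re}(\Phi-\mathcal L\Phi)+O(\lambda^p).$$

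The supremum of the error over $|u|\le1$ is $O(\lambda^p)$ in $L^2$.

Summed along the chain, $\Phi-\mathcal L\Phi$ gives a martingale and a boundary term of size $O(\lambda)$. The orders $l\ge2$ of the martingale have norm $O(\lambda^2\sqrt L)$. Hence, in $L^2$,

$$F_L=\sum_{n=1}^LQ^{[n]}+Y_L+O\big(\lambda+\lambda^2\sqrt L+\lambda^pL\big),\qquad Y_L=\lambda\kappa\sum_{n=2}^{L+1}\mathrm{Re}\big[u_n\zeta_n(h_0)\big].\tag{13}$$

The martingale has mean zero, so for every $L$,

$$\langle F_L\rangle=L\langle Q\rangle+O(\lambda+\lambda^pL)=W\gamma_0L+O(\lambda+\lambda^4L).\tag{14}$$

In particular $\gamma=W\gamma_0+O(\lambda^4)$, uniformly in a neighborhood of $E$.

*Step 3: the slow part of $Q$.* Write $Q=\sum_{l=2}^{p-1}\lambda^l\sum_qI_q(h_{lq})$, and put $w_l(s)=\sum_qh_{lq}(1,\dots,1)s^q$. Consider the substitution $X(h)\to X(h)+sh(1)$. On $\mathcal P$ it reads

$$I_q(h)\to\sum_j\binom qjs^jI_{q-j}\big(h(\,\cdot\,,1,\dots,1)\big),$$

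with $j$ arguments set to $1$. It commutes with $P$, and it turns multiplication by $v$ into multiplication by $v+s$. Both facts are immediate for product kernels and extend by uniform approximation.

The substitution therefore maps the solution of (12) to a solution for the potential $\lambda(v+s)$. The first equality in (14), applied to that potential, gives

$$\gamma(E-\lambda s)=\sum_{l=2}^{p-1}\lambda^lw_l(s)+O(\lambda^p),\qquad|s|\le1,\tag{15}$$

uniformly in $s$. On the other hand, $\gamma(E-\lambda s)=\lambda^2\gamma_0(E)-\lambda^3s\gamma_0'(E)+O(\lambda^4)$ by Step 2. Comparing the two shows that $w_2=\gamma_0$ and $w_3=-s\gamma_0'$.

For $q\ge1$, split each kernel as $h=h(1,\dots,1)+\tilde h$. With $\varrho=\rho_1\cdots\rho_q$ we have $|\tilde h|\le C(1-\varrho)$, and so

$$\Big\|\sum_{n=1}^LI_q(\tilde h)^{[n]}\Big\|_2^2=q!\int\tilde h^2\sum_{i,j\le L}\varrho^{|i-j|}\,d\mu^{\otimes q}\le q!\int\tilde h^2\,\frac{2L}{1-\varrho}\,d\mu^{\otimes q}\le CL .$$

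The constant part of the kernel contributes a multiple of $\sum_n\mathrm{He}_q(v_n)$, which has norm $O(\sqrt{\Sigma_L})$. By the values of $w_2$ and $w_3$, only one such term occurs below order $\lambda^4$. Hence

$$\sum_{n=1}^L\big(Q^{[n]}-\langle Q\rangle\big)=-\lambda^3\gamma_0'\sum_{n=1}^Lv_n+O\big(\lambda^2\sqrt L+\lambda^4\sqrt{\Sigma_L}\big).\tag{16}$$

*Step 4: lengths up to $L_0=\lfloor\lambda^{4-2p}\rfloor$.* The variable $u_n$ is independent of $\zeta_n$, and $\langle|\zeta_n(h_0)|^2\rangle=S(2k)$. Therefore

$$\langle Y_L^2\rangle=W\gamma_0\sum_n\langle|u_n|^2\rangle+O\Big(\lambda^2\Big|\sum_n\langle u_n^2\rangle\Big|\Big).$$

Since $1-|u_{n+1}|^2$ is the conductance of $n$ sites, it is at most $C\|M_n\|^{-1}$. Then (3) gives $\sum_n\langle1-|u_n|^2\rangle=O(\lambda^{-2})$. Also $u_{n+1}^2=\omega^2u_n^2+O(|x_n|)$ with $\omega^2\ne1$, so $\sum_n\langle u_n^2\rangle=O(1+\lambda L)$. Hence

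$$\langle Y_L^2\rangle=W\gamma_0L+O(1+\lambda^3L).$$

For the cross term, $\langle u_n\zeta_n(h_0)v_j\rangle$ vanishes if $j<n$. For $j\ge n$ it equals $\langle u_n\rangle\int h_0(1-\rho^2)\rho^{j-n}d\mu$. The sum over $j$ is bounded, so $\langle Y_L\sum_jv_j\rangle=O(\lambda L)$.

For $1/W\le L\le L_0$, the error in (13) is $O(\lambda^2\sqrt L)$. Combining (13) and (16) gives

$$\mathrm{Var}F_L=W\gamma_0L+W^3\gamma_0'^2\,\Sigma_L+O\big(1+\lambda^3L+\lambda^7\Sigma_L\big).\tag{17}$$

*Step 5: all greater lengths.* The finitely many constants $B$ used below come from Lemmas 1 and 2 and do not involve $p$. For small $\lambda$ they are at most $\lambda^{-K_0}$, with $K_0$ depending only on $\alpha$. Put $\delta=\min(1,\alpha)$. Choose $p\ge K_0+8$ so large that

$$\lambda^{-K_0}\big(L_0^{-\delta}+L_0^{-1/2}\big)\le\lambda^7$$

for small $\lambda$.

Analyticity and Cauchy's estimate give $\gamma(E-\lambda s)-\gamma(E)=-\lambda s\gamma'+O(Bs^2)$ for $|s|\le1/B$. By (15), the same difference equals $-\lambda^3s\gamma_0'+O(\lambda^4|s|+\lambda^p)$. Taking $s=\lambda^{K_0+4}$ yields

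$$\gamma'=W\gamma_0'+O(\lambda^3).\tag{18}$$

Let $d(n)=\mathrm{Cov}(f,f^{[n]})-W\gamma'^2\Gamma_n$. By (6) with $j=1$, $|d(n)|\le B|n|^{-\alpha-\delta}$ for $n\ne0$. Define

$$Z_L=\frac{\mathrm{Var}S_L-W\gamma'^2\Sigma_L}{L}=\sum_n\Big(1-\frac{|n|}L\Big)_+d(n).$$

For $L\ge L_0$, we use $\min(1,y)\le y^\delta$ to get

$$|Z_L-Z_{L_0}|\le\sum_{0<|n|<L}\min\Big(1,\frac{|n|}{L_0}\Big)|d(n)|\le BL_0^{-\delta}\,\frac{\Sigma_L}L\le\lambda^7\,\frac{\Sigma_L}L .$$

Also $\mathrm{Var}S_L\le B\Sigma_L$ and $\Sigma_L\ge L$. By (4), for $L\ge L_0$,

$$|\mathrm{Var}F_L-\mathrm{Var}S_L|=O\big(B\sqrt{\Sigma_L}\big)=O(\lambda^7\Sigma_L).$$

Equations (17) and (18) at $L=L_0$ now give $Z_{L_0}=W\gamma_0+O(\lambda^3+\lambda^7\Sigma_{L_0}/L_0)$. Since $\Sigma_L/L$ is nondecreasing, these estimates extend (17) to every $L\ge L_0$.

The hypothesis excludes $E=0$, so $\gamma_0'\ne0$. Dividing (17) by (14) proves (11). ∎

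By (10), Theorem 2 distinguishes three cases as $W\to0$ with $WL\to\infty$.

- For $\alpha>1$, $\Sigma_L/L$ is bounded, and $\tau_L\to1$ at every such length.
- For $\alpha=1$, $\tau_L\simeq1+2\mathcal A(E)W^2\ln L$.
- For $\alpha<1$,

$$\tau_L\simeq1+\frac{2\,\mathcal A(E)}{(1-\alpha)(2-\alpha)}\,W^2L^{1-\alpha}.\tag{19}$$

In the last case the SPS relation holds for $\xi\ll L\ll L_*$ and fails beyond the new length

$$L_*\propto W^{-2/(1-\alpha)}\propto\xi^{2/(1-\alpha)} .$$

Now fix $W^2\Sigma_L/L$ and a tolerance $\theta>0$ for $\tau_L-1$. Apart from the excluded energies, the limit of $\tau_L$ is within tolerance exactly for $|E|\le E_{sps}$, where

$$\mathcal A(E_{sps})=\frac{\theta L}{W^2\Sigma_L}.$$

Because $\mathcal A$ is increasing, SPS is lost first on the band-edge side, as observed in Ref. [8]. The window shrinks to the band center as $W^2\Sigma_L/L$ grows.

***Conclusions:*** Slow components of a power-law correlated potential act as local shifts of the energy, and Eq. (8) shows that they account for all fluctuations of $\ln g$ larger than $\sqrt L$. This fixes the growth of the variance and the limit law for every $\alpha$, $W$ and $|E|<2$. The long-range term is relevant when $m(E)\alpha\le1$. For $\alpha\le1$, no interval of energies obeys SPS as $L\to\infty$, so there is no length-independent threshold $E_{sps}(W/\alpha)$. At weak disorder it is replaced by the crossover law (11), which also establishes the SPS relation for $\alpha>1$.

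Two points remain open. Theorem 2 excludes finitely many commensurate energies, including the band center, and is not uniform up to the band edges. We have also proved $m(0)=2$ only for large $W$; at weaker disorder we know only that $m(0)$ is finite and even.

---

[1] P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).

[2] R. Schrader, H. Schulz-Baldes, and A. Sedrakyan, Ann. Henri Poincaré **5**, 1159 (2004); arXiv:math-ph/0405019.

[3] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999). For rigorous results with strongly mixing potentials, see C. Sadel and H. Schulz-Baldes, arXiv:math-ph/0702052.

[4] M. Titov and H. Schomerus, Phys. Rev. Lett. **95**, 126602 (2005); arXiv:cond-mat/0504057.

[5] L. I. Deych, M. V. Erementchouk, and A. A. Lisyansky, Phys. Rev. B **67**, 024205 (2003).

[6] E. Gurevich and A. Iomin, Phys. Rev. E **83**, 011128 (2011); arXiv:1012.5418.

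[7] R. Marty and K. Sølna, Ann. Appl. Probab. **21**, 115 (2011).

[8] G. M. Petersen and N. Sandler, arXiv:1206.3370 (2012).

[9] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[10] C. Shubin, R. Vakilian, and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).

[11] H.-C. Ho and T. Hsing, Ann. Probab. **25**, 1636 (1997); S. Bai and M. S. Taqqu, arXiv:1710.01612.

[12] M. McAuley and S. Muirhead, *Limit theorems for the number of sign and level-set clusters of the Gaussian free field*, preprint (2025).

[13] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).

[14] R. L. Dobrushin and P. Major, Z. Wahrsch. Verw. Gebiete **50**, 27 (1979); M. S. Taqqu, *ibid.* **50**, 53 (1979).

[15] P. Breuer and P. Major, J. Multivariate Anal. **13**, 425 (1983).

[16] P. H. Diananda, Proc. Cambridge Philos. Soc. **51**, 92 (1955).

[17] J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).
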